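# First order hyperbolic evolution and the maximal slicing limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bona–Massó evolution system is hyperbolic for every finite positive slicing function $f$, and maximal slicing is regarded as its formal limit $f\to\infty$. We obtain nonlinear estimates that are uniform in this limit. Consider a spacetime with one asymptotically flat end and a maximal foliation on a given time interval, with no symmetry or smallness assumption. If the initial lapse is the maximal one, the hyperbolic slicing exists on the whole interval for all large gauge speeds and converges to the maximal slicing, for any prescribed shift. For the shock-avoiding slicings the initial lapse may be arbitrary. When $\alpha^2f$ is not constant to leading order, there are initial lapses for which the lifespan tends to zero.

## I. INTRODUCTION AND OVERVIEW

Bona, Massó, Seidel and Stela [1,2] wrote Einstein's equations as a first order system of balance laws. They showed that, for a prescribed shift, the system is hyperbolic when the lapse obeys

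$$(\partial_t-\beta^k\partial_k)\,\alpha=-\alpha^2f(\alpha)\,\mathrm{tr}K \tag{1}$$

with $f>0$. They included maximal slicing as the case in which $f$ diverges. The gauge speed is then infinite, however, and the characteristic analysis no longer applies. That analysis also leaves open whether the time of existence shrinks to zero as $f$ grows. The aim of the present work is to extend their result to this endpoint.

The main examples are the families

$$f=\kappa f_a(\alpha)+f_b(\alpha),\qquad f_a>0,\qquad \kappa\to\infty . \tag{2}$$

We take an asymptotically flat spacetime that has a maximal foliation up to a time $T_*$, and we start the evolution on its first slice. There are four results.

*(i) Uniform existence.* Suppose that the initial lapse is the maximal one. Then, for every $f_a$ and all large $\kappa$, the evolution is smooth up to $T_*$, with bounds independent of $\kappa$. This covers the generalized harmonic family $f=\kappa$ and the 1+log family $f=\kappa/\alpha$.

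*(ii) Convergence.* The slices, lapse, metric and extrinsic curvature converge uniformly to those of maximal slicing. The mean curvature is $O(1/\kappa)$.

*(iii) Arbitrary initial lapse.* If $\alpha^2f_a$ is constant, as for the shock-avoiding slicings $f=1+\kappa/\alpha^2$, the initial lapse is free. The slices and their geometry still converge uniformly, and the lapse converges in the time average. No elliptic lapse equation has to be solved, even on the first slice.

*(iv) Gauge shocks.* If $\alpha^2f_a$ is not constant, there is a fixed initial lapse on flat spacetime for which the evolution breaks down within a time $O(\kappa^{-1/2})$. Hyperbolicity alone therefore does not imply the maximal slicing limit.

The hyperbolicity result of Ref. [2] has been strengthened in several directions. Sarbach and Tiglio [3] found symmetric hyperbolic systems with slicings of type (1). Dynamical shifts and more general gauges were treated in Refs. [4–6], and other gravitational theories in Ref. [7]. These works keep the gauge speed finite. Driver conditions designed to imitate maximal slicing were introduced in Ref. [8], and a similar formal limit defines the cuscuton field [9]. We know of no earlier proof of uniform existence or of convergence for (1).

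Alcubierre [10,11] discovered gauge shocks and the shock-avoiding family. He also treated (1) as a wave equation on a given spacetime, which is our point of view here. Baumgarte and Hilditch [12] tested the shock-avoiding slicings numerically. Result (iv) is a quantitative form of Alcubierre's observation, obtained by Lax's method [13].

The limit resembles the incompressible limit of gas dynamics [14]. From that subject we borrow the use of time derivatives together with elliptic estimates [15], and the use of dispersion to remove fast waves [16,17]. Two features of our problem need care. The fast waves propagate on a curved, evolving geometry that may trap them. The lapse also has a time dependent $1/r$ tail, which is not square integrable.

## II. THE FORMALISM

### A. Space plus time decomposition

We use the conventions of Ref. [2], so that $(\partial_t-\mathcal L_\beta)\gamma_{ij}=-2\alpha K_{ij}$. Changing $f$ changes the slices but not the spacetime. We therefore fix the spacetime and write it in the normal coordinates of its maximal foliation:

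$$ds^2=-N^2dT^2+h_{ij}\,dx^idx^j\qquad\text{on } I\times\Sigma . \tag{3}$$

Here $I$ is an open interval containing $[0,T_*]$, and $N>0$ and $h$ are smooth. The manifold $\Sigma$ is connected and has no boundary. It is the union of a compact set and one end, diffeomorphic to the exterior of a ball in $\mathbb R^3$.

Let $r\ge1$ be a smooth function equal to $|x|$ far out. We assume the usual fall-off: for all $j$ and $l$,

$$\big|\partial_T^j\partial_x^l\,(N-1,\;h_{ik}-\delta_{ik})\big|\le C_{jl}\,r^{-1-l}. \tag{4}$$

The interior is unrestricted and may contain horizons.

Since the slices are maximal, the volume element of $h$ does not depend on $T$. The derivative $\nabla$, the divergence and all integrals refer to the fixed metric $h(0)$. A dot denotes $\partial_T$. We put

$$a^{ij}=N^2h^{ij},\qquad b^j=\nabla_ia^{ij},\qquad \sigma=\dot N/N .$$

The new slices will be graphs $T=u(t,x)$, and background functions are evaluated at $T=u$ unless otherwise stated. The unit normal to a graph is $W(N^{-1}\partial_T+Nh^{ij}\nabla_ju\,\partial_i)$, where $W=[1-a(\nabla u,\nabla u)]^{-1/2}$. It follows that

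$$\gamma=h-N^2du\otimes du,\qquad \alpha=NWu_t,\qquad \beta=-W^2u_t\,a\nabla u . \tag{5}$$

The volume of a piece of the graph is $\int W^{-1}$, and its first variation is $-\int N\,\mathrm{tr}K\,\delta u$. Hence

$$-N\,\mathrm{tr}K=\mathrm{div}(Wa\nabla u)-\tfrac12W\dot a(\nabla u,\nabla u). \tag{6}$$

### B. Fast algebraic slicings

Cases (i) and (iii) can be treated together. We write

$$\alpha^2f(\alpha)=c(\alpha)/\varepsilon^2 ,$$

where $\varepsilon$ is small. We introduce a second parameter $\lambda\in[\varepsilon,1]$, which measures the error in the initial lapse, and put $\delta=\varepsilon/\lambda$.

Fix an integer $n\ge10$ and a constant $\Lambda$. The function $c$ may depend on $\varepsilon$. It is smooth on $\mathbb R$ and satisfies

$$\Lambda^{-1}\le c\le\Lambda,\qquad |c^{(j)}|\le\Lambda\delta\quad(1\le j\le n+2). \tag{7}$$

The initial slice is $u=0$. The initial lapse is $N(0,x)\,q_{\rm in}(x)$, where

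$$q_{\rm in}-1\in L^6,\qquad \nabla q_{\rm in}\in H^\infty,\qquad \|\nabla q_{\rm in}\|_{H^n}\le\Lambda\lambda . \tag{8}$$

Thus a larger error in the lapse is allowed when the gauge speed depends more weakly on the lapse. Case (i) will correspond to $\lambda=\varepsilon$, and case (iii) to $\lambda=1$.

### C. A first order evolution system

We use the fast time $s=t/\varepsilon$ and the variables

$$q=u_t,\qquad p=\nabla u/\varepsilon,\qquad v=q_s+\varepsilon\sigma q^2 , \tag{9}$$

so that $u_s=\varepsilon q$ and $p_s=\nabla q$. In general $q_s$ decays only like $1/r$. The combination $v$ removes this tail.

Let $m=N^2/c(\alpha)$ and $w=\ln W$. Substituting (5) and (6) into (1) gives

$$m\big[v+qw_s+\varepsilon^2W^2q\,a(p,\nabla q+q\nabla\ln N+q\nabla w)\big]=a\!:\!\nabla p+b\cdot p+\tfrac12\varepsilon\,\dot a(p,p)+a(p,\nabla w). \tag{10}$$

Any derivative of $w$ is given by $\partial w=\varepsilon^2W^2[a(p,\partial p)+\frac12(\partial a)(p,p)]$. Collecting terms, we obtain

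$$mv+2\varepsilon^2X\cdot\nabla q-A\!:\!\nabla p-b\cdot p=\tfrac12\varepsilon\,\dot a(p,p)+\varepsilon^2Z\cdot p , \tag{11}$$

where

$$X=mW^2q\,ap,\qquad A=a+\varepsilon^2Y,\qquad Y=W^2(1-\varepsilon^2mW^2q^2)\,ap\otimes ap .$$

The vector $Z$ is a smooth function of $(u,x,q,p)$. Each of its terms contains a derivative of $N$ or $a$, so $Z=O(1/r)$. We shall also need

$$m_s=2\varepsilon\sigma qm-\delta\omega\,(v+qw_s),\qquad \omega=\frac{N^3Wc'}{\delta c^2}. \tag{12}$$

By (7), $\omega$ is bounded.

Write $q_j=\partial_s^jq$, and similarly for the other fields and coefficients. Let $g=-\varepsilon\sigma q^2$. Differentiating (9) $j$ times and (11) $j+1$ times, we get

$$\begin{aligned}&q_{j+1}=v_j+g_j ,\\ &mv_{j+1}+2\varepsilon^2X\cdot\nabla q_{j+1}-A\!:\!\nabla^2q_j-b\cdot\nabla q_j=F^{(j)} .\end{aligned} \tag{13}$$

The first source, $F^{(0)}=F$, is

$$\begin{aligned}F&=\varepsilon q\,(\dot a\!:\!\nabla p+\dot b\cdot p-2\sigma mv)+\varepsilon\,\dot a(p,\nabla q)+\delta\omega v^2+\varepsilon^2G ,\\ G&=\tfrac12q\,\ddot a(p,p)-2X_s\cdot\nabla q+Y_s\!:\!\nabla p+(Z\cdot p)_s+\delta\omega qv\,\varepsilon^{-2}w_s .\end{aligned} \tag{14}$$

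The others are

$$F^{(j)}=\partial_s^jF-\sum_{i=1}^j\binom ji\big[m_iv_{j+1-i}+2\varepsilon^2X_i\cdot\nabla q_{j+1-i}-A_i\!:\!\nabla^2q_{j-i}-b_i\cdot\nabla q_{j-i}\big]. \tag{15}$$

For fixed $\varepsilon$, Eq. (11) is a quasilinear wave equation for $u$. The standard theory [18] provides a unique smooth local solution. It continues as long as $u$ stays in a compact part of $I$, $A$ stays uniformly positive, and $W$ and the first two derivatives of $u$ stay bounded.

The usual energy estimates for the differentiated equation show that $p$, $v$, $\nabla q$ and all their derivatives are in $L^2$, continuously in time. Integration in time then gives $q-1,\ u-t\in L^6$. What we need are bounds that do not depend on $\varepsilon$.

## III. UNIFORM ESTIMATES

### A. Norms and products

We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_k$ for the $L^k$ norm on $\Sigma$. For tensors in $L^6$ we have the Sobolev, Hardy and Gagliardo–Nirenberg inequalities

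$$\|\varphi\|_6+\|\varphi/r\|\le C\|\nabla\varphi\|,\qquad \|\varphi\|_\infty\le C\|\varphi\|_6^{1/2}\|\nabla\varphi\|_6^{1/2}. \tag{16}$$

Let $\partial^i$ stand for all products of $i$ operators taken from $\partial_s$ and $\nabla$. Our basic norm is

$$\mathcal N=1+\|v\|+\|\nabla q\|+\|\nabla p\|_{H^{n-1}}+\lambda^{-1}\sum_{i=1}^n\big(\|\partial^iv\|+\|\nabla\partial^iq\|\big). \tag{17}$$

Throughout this section we assume that $\mathcal N\le M$ on an interval $0\le t\le t_*\le T_*$, and that $\varepsilon$ is small in terms of $M$. Constants $C$ depend only on the spacetime, $T_*$, $n$ and $\Lambda$. Constants $C_M$ may also depend on $M$.

From (16) we get, for $0\le i\le n-2$,

$$\begin{gathered}|\partial^iv|+|\partial^{i+1}q|\le C\lambda M,\qquad |\partial^ip|\le CM,\\ |q-1|\le C\lambda^{1/2}M,\qquad |u-t|\le C\varepsilon^{1/2}M .\end{gathered} \tag{18}$$

The last bound uses $\|u-t\|_6\le T_*\sup\|q-1\|_6\le CM$ and $\|\nabla u\|_6\le C\varepsilon M$. In particular $u$ stays in a compact part of $I$, $W\le2$, and $m$ and $A$ are bounded above and below independently of $M$.

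We measure the amplitude of the gauge waves by

$$D=\varepsilon^{1/2}+\sum_{i=0}^{n-3}\|\partial^i(q-1,p)\|_\infty+\lambda^{-1}\sum_{j=1}^{n-3}\|q_j\|_\infty . \tag{19}$$

By (18), $D\le C_M$. By (9),

$$|v_j|\le\lambda\,(C+C_MD)\qquad(0\le j\le n-4). \tag{20}$$

To estimate products, we call a *coefficient* any smooth function $\Phi(u,x,q,p)$ which, together with the derivatives we use, is bounded for bounded $(q,p)$, uniformly in $x$, $\varepsilon$ and $\lambda$. We call it *decaying* if these bounds hold with a factor $1/r$.

Comparing with the value at $(q,p)=(1,0)$ gives $|\Phi|\le C+C_MD$. The same bound holds for $r|\Phi|$ if $\Phi$ is decaying. Moreover, by (9),

$$\partial_s\Phi=\Phi^{(1)}v+\Phi^{(2)}\cdot\nabla q+\varepsilon\Phi^{(3)} ,$$

with new coefficients that are decaying if $\Phi$ is.

Every term of $F^{(j)}$ is therefore a coefficient times a product of factors $v_i$, $\nabla q_i$, $\nabla^2q_i$ and $\nabla p$. Define the order of a factor as its number of derivatives, counting $v$ as one. For $j\le n$ the total order is at most $n+2$. At most one factor can then have order above $n-3$, and all the others are bounded pointwise by $C+C_MD$.

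It remains to choose, in each term, one factor to estimate in $L^2$. By (16) and (17):

- The factors $v$, $\nabla q$, $\nabla p$ and $p/r$ have $L^2$ norm at most $C\mathcal N$.
- The factors $v/r$ and $\nabla q/r$, and all the factors of order at least two listed above, have $L^2$ norm at most $C\lambda\mathcal N$. We call these *small*.

### B. The energy

Put $\lambda_0=1$, and $\lambda_j=\lambda$ for $j\ge1$. We first show that

$$\|F^{(j)}\|+\|\nabla g_j\|\le\varepsilon\lambda_j\,(C+C_MD)\,\mathcal N\qquad(0\le j\le n). \tag{21}$$

We expand (15) using (12), $a_s=\varepsilon q\dot a$ and $b_s=\varepsilon q\dot b$. There are three kinds of terms.

- *Terms due to the evolution of the background.* They have the form $\varepsilon\,\partial_s^i\Psi\cdot\partial_s^ly$ with $i+l=j$, where $\Psi$ is decaying and $y$ is one of $p$, $\nabla p$, $v$, $\nabla q$. For $j=0$ we use $\|y/r\|\le C\mathcal N$. For $j\ge1$, each product contains either a small factor or a further factor $\varepsilon\le\lambda$. Any factor of order above $n-3$ is small, and is the one we put in $L^2$.

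- *Terms due to the dependence of $c$ on $\alpha$.* They have the form $\delta\,\partial_s^i(\omega v)\,v_l$ with $i+l=j$, so each product contains two factors of type $v$. For $j=0$ we put one in $L^2$ and apply (20) to the other. This gives $\delta\lambda=\varepsilon$.

  For $j\ge1$ there are three possibilities. If one of the two is differentiated, the factor of highest order is small, and a remaining $v$ factor obeys (20). If neither is differentiated and $\omega$ supplies another field factor, we put the highest such factor in $L^2$ and use (20) twice. Otherwise $\omega$ supplies a factor $\varepsilon$. In each case we gain $\delta\lambda^2=\varepsilon\lambda$.

- *Terms with a factor $\varepsilon^2$.* They come from $G$, $X$, $Y$ and $w_s$. Each term of $G$ contains one of $v$, $\nabla q$, $\nabla p$, $p/r$, so $\|G\|\le C_M$. An $s$ derivative either produces a small factor or adds a factor $\varepsilon$, $v$ or $\nabla q$, which is bounded pointwise by $C_M\lambda$. The commutator terms already contain a small factor. The total is at most $C_M\varepsilon^2\lambda_j\le C_M\varepsilon\lambda_jD$.

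Finally, $\nabla g=\varepsilon(r^{-2}\Phi+\Psi\nabla q+\varepsilon\Psi'p)$, where $\Phi$ is a coefficient and $\Psi$, $\Psi'$ are decaying. Since $r^{-2}\in L^2$, the argument for the first kind of term applies. This proves (21).

Now define

$$E^{(j)}=\int\big[mv_j^2+A(\nabla q_j,\nabla q_j)\big],\qquad E=\sum_{j=0}^n\lambda_j^{-2}E^{(j)} . \tag{22}$$

We have

$$A\!:\!\nabla^2q_j+b\cdot\nabla q_j=\mathrm{div}(A\nabla q_j)-B\cdot\nabla q_j,\qquad B=\varepsilon\dot ap+\varepsilon^2\mathrm{div}\,Y .$$

Using (13) and integrating by parts, we obtain

$$\begin{aligned}\frac{dE^{(j)}}{ds}=\int\Big[&(m_s+2\varepsilon^2\mathrm{div}X)\,v_j^2+A_s(\nabla q_j,\nabla q_j)+2A(\nabla q_j,\nabla g_j)\\&+2v_j\big(F^{(j)}-B\cdot\nabla q_j-2\varepsilon^2X\cdot\nabla g_j\big)\Big].\end{aligned}$$

By (12), (18) and (20), the quantities $m_s$, $A_s$, $B$ and $\varepsilon^2\mathrm{div}X$ are bounded by $\varepsilon(C+C_MD)$. Together with (21), this gives an inequality in the original time $t$ that contains no negative power of $\varepsilon$:

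$$\frac{dE}{dt}\le(C+C_MD)\,\mathcal N^2 . \tag{23}$$

### C. Space derivatives

We next show that $E$ controls $\mathcal N$. Let $\bar a$, $\bar b$ and $\bar m$ be the values of $a$, $b$ and $N^2/c(N)$ at $T=t$. Put $L=\mathrm{div}(\bar a\nabla\,\cdot\,)$, which is $N^6$ times the Laplacian of the metric $N^4h$.

We use the following result of Bartnik [19]. On an asymptotically flat manifold with one end, the Laplacian is Fredholm into $L^2$ from the space with norm $\|z/r^2\|+\|\nabla z/r\|+\|\nabla^2z\|$, and its kernel there consists of the constants.

Thus $\|Lz\|$ controls this norm modulo constants. The control is uniform in $t\in[0,T_*]$, since $L$ depends continuously on $t$. Interior elliptic regularity then gives

$$\|\nabla^2z\|_{H^l}\le C\|Lz\|_{H^l}\qquad(l\le n-1). \tag{24}$$

From (7), (18) and $\delta\lambda^{1/2}\le\varepsilon^{1/2}$ we have

$$|m-\bar m|+r|a-\bar a|+r|b-\bar b|\le C_M\varepsilon^{1/2}. \tag{25}$$

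Differentiating these differences preserves the factor $\varepsilon^{1/2}$. Indeed, each resulting term contains $u-t$, or a factor $\varepsilon$, or $\delta$ times $q-1$ or a derivative of $q$. In the products below, a factor whose order is too high for (18) is again put in $L^2$.

Applying (24) to (11), with $z=(u-t)/\varepsilon$, gives

$$\|\nabla p\|_{H^{n-1}}\le C\|v\|_{H^{n-1}}+C_M\varepsilon^{1/2}. \tag{26}$$

We also need a bound on $F$ that does not involve $D$. Consider the terms of (14) with up to $n-1$ derivatives.

- The part $\varepsilon(\dot a\!:\!\nabla p+\dot b\cdot p)$, with its coefficients taken at $T=t$, contributes at most $C\varepsilon\|\nabla p\|_{H^{n-1}}+C_M\varepsilon\lambda$. Restoring the factor $q$ and the argument $T=u$ adds $C_M\varepsilon\lambda^{1/2}$.
- The terms containing $\sigma v$ and $\dot a(p,\nabla q)$ contribute $C_M\varepsilon\lambda$.
- The term $\delta\omega v^2$ contributes $C_M\delta\lambda^{3/2}=C_M\varepsilon\lambda^{1/2}$, because $\|v^2\|\le\|v\|^{1/2}\|v\|_6^{3/2}$.
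- The last term contributes $C_M\varepsilon^2$.

Now use (26), the bound $\|\nabla v\|_{H^{n-2}}\le C_M\lambda$ and the inequality $\varepsilon\lambda^{1/2}\le\varepsilon^{1/2}\lambda$. We get

$$\|\partial^iF\|\le C\lambda\|v\|+C_M\varepsilon^{1/2}\lambda\qquad(i\le n-1). \tag{27}$$

The second equation of (13), for $j=0$, can be written

$$Lq=\bar mv_s-F+(m-\bar m)v_s+2\varepsilon^2X\cdot\nabla q_s-(A-\bar a)\!:\!\nabla^2q-(b-\bar b)\cdot\nabla q .$$

Each of the last four terms is $\varepsilon^{1/2}$ times a term of size $C_M\lambda$, and so are its derivatives. Commuting $\partial_s$ with $L$ or $\bar m$ produces terms of size $C_M\varepsilon\lambda$. Hence (24) and (27) give, for $j+l\le n-1$,

$$\|\nabla^2q_j\|_{H^l}\le C\|v_{j+1}\|_{H^l}+C\lambda\|v\|+C_M\varepsilon^{1/2}\lambda . \tag{28}$$

In the first equation of (13) we write $\sigma q^2=\sigma+\sigma(q^2-1)$ and use (18). In the same range of $j$ and $l$ this gives

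$$\|\nabla v_j\|_{H^l}\le\|\nabla q_{j+1}\|_{H^l}+C\lambda+C_M\varepsilon^{1/2}\lambda . \tag{29}$$

Each of (28) and (29) trades a space derivative for a time derivative. The terms of (17) in which $\partial^i=\partial_s^i$ are controlled by $E$, as are $\|v\|$ and $\|\nabla q\|$. Induction on the number of space derivatives, followed by (26), gives $\mathcal N\le C(1+E)^{1/2}+C_M\varepsilon^{1/2}$. For small $\varepsilon$, therefore,

$$\mathcal N^2\le C(1+E), \tag{30}$$

with $C$ independent of $M$.

### D. Dispersion of the gauge modes

Equations (23) and (30) would already give a short common time of existence. To reach $T_*$ we prove that, for fixed $M$,

$$\int_0^{t_*}D\,dt\to0\qquad\text{as }\varepsilon\to0, \tag{31}$$

uniformly over all admissible $\lambda$, $c$, $q_{\rm in}$ and $t_*$.

It suffices to consider an arbitrary sequence with $\varepsilon\to0$ and to prove (31) along a subsequence. We may thus assume that $t_*$ converges and, by (7), that $c$ converges in $C^{n+1}_{\rm loc}$. Then $\bar m$ converges uniformly to a function $m_*(t,x)$.

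Let $(\varphi,\chi)$ be either $(q-1,\,v)$ or $\lambda^{-1}(q_s,\,v_s)$. By (13), (21) and (25),

$$\varphi_s=\chi+e,\qquad \bar m\chi_s=L\varphi+e',\qquad \|\nabla e\|+\|e'\|\le C_M\varepsilon^{1/2}, \tag{32}$$

with $e\in L^6$. Also $\|\nabla\varphi\|_{H^1}+\|\chi\|\le C_M$, and $\varphi$ and $\chi$ are uniformly bounded and uniformly Lipschitz in $(s,x)$. We show that $\|\varphi\|_\infty\to0$ in measure in $t$.

*The far region.* Let $\zeta$ be a cutoff that vanishes for $r\le R$, equals one for $r\ge2R$, and has $|\nabla^l\zeta|\le CR^{-l}$. By (4) and Hardy's inequality, $(\zeta\varphi,\zeta\chi)$ satisfies the flat wave system on $\mathbb R^3$ with speed $\sqrt{c(1)}$. Its errors, in the norms of (32), are at most $C_M(\varepsilon^{1/2}+R^{-1})$.

The Strichartz inequality [20] bounds the $L^8(\mathbb R\times\mathbb R^3)$ norm of a free wave by its energy norm. By Duhamel's formula, on any $s$ interval $J$ of length at most $R$,

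$$\|\zeta\varphi\|_{L^8(J\times\mathbb R^3)}\le C_M(1+R\varepsilon^{1/2}).$$

Summing over such intervals gives

$$\limsup_{\varepsilon\to0}\int_0^{t_*}\|\zeta\varphi\|_8^8\,dt\le C_M/R . \tag{33}$$

*The near region.* For fixed $t$, consider the system $\varphi_s=\chi$, $m_*\chi_s=L\varphi$, with its coefficients frozen at that value of $t$. It generates a unitary group on the space of pairs with $\varphi\in L^6$ and finite energy $\int[\bar a(\nabla\varphi,\nabla\varphi)+m_*\chi^2]$.

The generator has no eigenvalues. For the eigenvalue zero, $\chi=0$ and $L\varphi=0$, so $\varphi=0$. Any other eigenvalue would give an $L^2$ solution of $L\chi+\mu m_*\chi=0$ with $\mu>0$. The coefficients of this equation tend to constants at infinity, and their first and second derivatives are $O(r^{-2})$ and $O(r^{-3})$. For such an equation an $L^2$ solution vanishes near infinity [21] (see also [22]). By unique continuation it vanishes everywhere.

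We now use the RAGE theorem [23]. If a unitary group $U(s)$ has a generator with no eigenvalues and $P$ is compact, then

$$\sup_{\|\psi\|\le1}\frac1S\int_0^S\|PU(s)\psi\|^2ds\to0\qquad\text{as }S\to\infty .$$

We take for $P$ the compact map that sends $(\varphi,\chi)$ to $\varphi\in L^2(r\le3R)$. Let $\rho(t,S)$ denote the corresponding supremum.

Return to the solutions of (32), extended by zero beyond $t_*$, and put

$$I_\varepsilon(t)=\frac1S\int_0^S\|\varphi(t/\varepsilon+s)\|^2_{L^2(r\le3R)}\,ds .$$

Fix $S$, and fix $t$ below the limit of $t_*$. By the Arzelà–Ascoli theorem, every subsequence of the translated fields has a further subsequence that converges locally uniformly. The limit solves the frozen system and has energy at most $C_M$. Hence $\limsup I_\varepsilon(t)\le C_M\rho(t,S)$.

The functions $I_\varepsilon$ are uniformly bounded. Their integrals over $t$ differ from $\int\|\varphi\|^2_{L^2(r\le3R)}dt$ by $O(\varepsilon S)$. We let $\varepsilon\to0$ using Fatou's lemma, and then $S\to\infty$ using dominated convergence. For each $R$ we obtain

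$$\int_0^{t_*}\|\varphi\|^2_{L^2(r\le3R)}\,dt\to0 . \tag{34}$$

*The supremum norm.* If $|\varphi|>\eta$ at a point, the Lipschitz bound gives $|\varphi|>\eta/2$ on a ball whose radius depends only on $\eta$ and $M$. One of the integrands in (33) and (34) is then bounded below, independently of $R$. Since $R$ is arbitrary, the measure of the set of such times tends to zero. Thus $\|q-1\|_\infty$ and $\lambda^{-1}\|q_s\|_\infty$ tend to zero in measure. By (9), so does $\|v\|_\infty$.

The same is true of $\|p\|_\infty$. Otherwise there would be times at which $\|v\|_\infty\to0$, and points $x_\varepsilon$ at which $|p|\ge\eta$. At those times (11) gives $\mathrm{div}(\bar ap)\to0$ uniformly. There are two cases.

- If the points stay bounded, a subsequence of $p$ converges in $C^1_{\rm loc}$ to $\nabla z$, with $Lz=0$ and $z$ in Bartnik's space. Then $z$ is constant.
- If they escape to infinity, the translates of $p$ converge along a subsequence to a field in $L^6(\mathbb R^3)$ with zero curl and zero divergence. This field vanishes.

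Both cases contradict $|p(x_\varepsilon)|\ge\eta$.

These supremum norms are bounded, so they also tend to zero in $L^1(dt)$. For the derivatives in (19), approximate each one by a difference quotient with step $d$, in space or in $s$. The error is at most $C_Md$, by (18). Letting $\varepsilon\to0$ and then $d\to0$, and repeating for each order, proves (31).

## IV. THE MAXIMAL SLICING LIMIT

### A. Existence and convergence

Initially $u=0$ and $p=0$, so (11) gives $v=0$. The higher time derivatives are determined recursively by (13). Every term in the recursion for $v_j$ and $\nabla q_j$ contains a previously determined $v_i$ or $\nabla q_i$, possibly differentiated in space, or a factor $\varepsilon r^{-2}$. Starting from (8), induction gives

$$\|v_j\|_{H^{n-j}}+\|\nabla q_j\|_{H^{n-j}}\le C\lambda\qquad\text{at }t=0 .$$

Hence $\mathcal N(0)+E(0)\le C$.

On any interval where $\mathcal N\le M$, Eqs. (23) and (30) and Gronwall's inequality now give

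$$\mathcal N^2\le C_1\exp\Big(C_M\int_0^{t_*}D\,dt\Big),$$

where $C_1\ge\mathcal N(0)^2$ is independent of $M$. Choose $M^2=4C_1$. By (31) the exponential is at most $2$ for small $\varepsilon$, so that $\mathcal N^2\le M^2/2$. By continuity, $\mathcal N$ never reaches $M$. The bounds (18) then meet the continuation criterion of Sec. II C, and the solution exists up to $T_*$.

Let $k_{ij}$ be the extrinsic curvature of the maximal slices. The tensors $\gamma$ and $K$ are smooth functions of $(u,x,\nabla u,\nabla^2u)$, and they reduce to $h$ and $k$ when the derivatives of $u$ vanish. Also, (1) gives $\mathrm{tr}K=-(\varepsilon/c)\,[NWv+O(\varepsilon^2)]$. Combining these facts with (18) and (31), we reach the main result.

**Theorem.** *Let the spacetime (3) be maximally foliated and satisfy (4). There are constants $\varepsilon_0>0$ and $C$, depending only on the spacetime, $T_*$, $n$ and $\Lambda$, with the following property. If $\varepsilon\le\varepsilon_0$, $\varepsilon\le\lambda\le1$, and (7) and (8) hold, then (1) has a unique smooth solution by spacelike graphs for $0\le t\le T_*$. It satisfies*

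$$\begin{gathered}|u-t|\le C\varepsilon^{1/2},\qquad \|\nabla u\|_{C^{n-2}}\le C\varepsilon,\qquad |\mathrm{tr}K|\le C\varepsilon\lambda,\\ \|\gamma-h(t)\|_{C^{n-3}}+\|K-k(t)\|_{C^{n-3}}\le C\varepsilon^{1/2},\qquad |\alpha-N(t)|\le C\lambda^{1/2}.\end{gathered} \tag{35}$$

*Moreover, uniformly over all such data,*

$$\int_0^{T_*}\|\alpha-N(t)\|_\infty\,dt\to0\qquad\text{as }\varepsilon\to0 . \tag{36}$$

### B. The role of the shift

The coordinates used above have the shift (5), which is $O(\varepsilon)$ in $C^{n-2}$. The flow of $-\beta$ therefore differs from the identity by $O(\varepsilon)$ in that norm. It takes us to normal coordinates, where the estimates for $\gamma$, $K$ and $\alpha$ remain valid with one derivative fewer.

Now prescribe any smooth shift that is bounded together with its derivatives. The passage from normal coordinates to coordinates with that shift depends on the shift alone. It is the same for every $\varepsilon$ and for the maximal foliation. The convergence therefore holds for every such shift.

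If the spacetime solves Einstein's equations, the fields $\alpha$, $\gamma_{ij}$ and $K_{ij}$ solve the 3+1 evolution and constraint equations. When $\alpha>0$, they and the auxiliary variables of Ref. [2] solve its 37 balance laws, for either the Ricci or the Einstein system. The same holds for any other formulation that reduces to the 3+1 equations when its constraints are satisfied. The proof used no field equation, so matter is allowed.

### C. Choices of the slicing function

Consider the family (2), with $f_a$ and $f_b$ smooth for $\alpha>0$, and put $\varepsilon=\kappa^{-1/2}$. Then $c=\alpha^2(f_a+\varepsilon^2f_b)$.

*Maximal initial lapse.* Take $q_{\rm in}=1$ and $\lambda=\varepsilon$, so that $\delta=1$. Modify $c$ outside a neighborhood of the range of $N$ so that (7) holds. By (35), for large $\kappa$ the lapse stays in that neighborhood, and the modification has no effect. In particular the lapse is positive.

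This proves (i) and (ii), with $|\mathrm{tr}K|\le C/\kappa$ and errors $O(\kappa^{-1/4})$ in $u$, $\alpha$, $\gamma$ and $K$. The order of $\mathrm{tr}K$ cannot be improved unless $N$ is independent of time. To see this, integrate (1) along a normal line and use $\alpha\to N$.

*Arbitrary initial lapse.* Suppose that $\alpha^2f_a$ is constant and that $\alpha^2f_b$ extends smoothly to $\mathbb R$. This includes $f=1+\kappa/\alpha^2$. Take $\lambda=1$ and any fixed initial lapse allowed by (8), for instance $\alpha=1$.

Cut off $\alpha^2f_b$ outside a large interval. The nonconstant part of $c$ is then $O(\varepsilon^2)$, so (7) holds for small $\varepsilon$ with $\Lambda$ independent of the interval. The bound on $\alpha$ in (35) is also independent of the interval. If the interval is large enough, the cutoff has no effect. This proves (iii).

In this case the lapse may change sign, as it does in the simulations of Ref. [12]. The slices remain spacelike, and the 3+1 equations remain valid when written in terms of $\alpha$ rather than $\ln\alpha$. By (36), the set of times at which $\alpha$ fails to be positive has measure tending to zero.

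### D. The one-dimensional case

It remains to prove (iv). Suppose that $(\alpha^2f_a)'\ne0$ at some $\alpha_*>0$. In Minkowski spacetime, consider plane symmetric slices $u(t,x)$, and put $u_x=\tanh\theta$.

The unit tangent is $\partial_\ell=\cosh\theta\,\partial_x$, and $\mathrm{tr}K=-\partial_\ell\theta$. The normal derivative is $\partial_0=\partial_t+\alpha\sinh\theta\,\partial_x$. The acceleration of the normal observers and condition (1) give, respectively,

$$\partial_0\theta=\partial_\ell\alpha,\qquad \partial_0\alpha=\varepsilon^{-2}c\,\partial_\ell\theta .$$

These equations are equivalent to $(\partial_s+\mu_\pm\partial_x)R_\pm=0$, where

$$R_\pm=\frac\theta\varepsilon\mp\int_{\alpha_*}^\alpha\frac{d\alpha}{\sqrt c},\qquad \mu_\pm=\varepsilon\alpha\sinh\theta\pm\sqrt c\,\cosh\theta . \tag{37}$$

Start with $\theta=0$ and with $\alpha$ equal to $\alpha_*$ plus a small, fixed, nonzero bump supported in $|x|\le1$. The invariants $R_\pm$ stay in their initial ranges. Hence $\alpha$ stays close to $\alpha_*$ and $\theta=O(\varepsilon)$. For small $\varepsilon$, both $\mu_+-\mu_-$ and

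$$\frac{\partial\mu_+}{\partial R_+}=-\frac{c'}4+O(\varepsilon^2)$$

are bounded away from zero.

Following Lax [13], choose a uniformly bounded function $H(R_+,R_-)$ with $\partial H/\partial R_-=(\mu_+-\mu_-)^{-1}\partial\mu_+/\partial R_-$. Then $y=e^H\partial_xR_+$ satisfies

$$(\partial_s+\mu_+\partial_x)\,y=-e^{-H}\,\frac{\partial\mu_+}{\partial R_+}\,y^2 .$$

Initially $y$ takes both signs, with sizes bounded below independently of $\varepsilon$. The gradient of the solution therefore blows up at some $s\le S$, where $S$ does not depend on $\varepsilon$.

Let $c_*$ bound the characteristic speeds in all directions, measured in the time $s$. The blowup occurs in $|x|\le1+c_*S$. Take a smooth positive lapse on $\mathbb R^3$ that equals the plane symmetric one on the ball of radius $2+2c_*S$ and equals one outside a larger ball. This lapse does not depend on $\varepsilon$.

A smooth solution on $0\le s\le S$ would coincide with the plane symmetric solution in the domain of dependence of the first ball. That domain contains points of blowup, so no such solution exists. The lifespan is at most $S\kappa^{-1/2}$, although the maximal foliation exists for all time. This proves (iv).

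## V. CONCLUSIONS

We have extended the hyperbolic evolution of Ref. [2] to the limit of infinite gauge speed, with estimates that are uniform in that speed. On any compact time interval covered by an asymptotically flat maximal foliation, all sufficiently fast slicings satisfying (7) and (8) exist and converge to it. This holds for large data and for any prescribed shift with bounded derivatives.

For the families (2) with $\alpha^2f_b$ smooth on $\mathbb R$, the dependence on the initial lapse is settled. Starting from the maximal lapse, every such family converges. Convergence for every initial lapse holds if and only if $\alpha^2f_a$ is constant, that is, if and only if the family agrees to leading order with the shock-avoiding one.

The results concern exact solutions with one asymptotic end. They do not cover punctures or dynamical shifts, and they make no statement about constraint violations or discretization errors. We do not claim that the rate $\kappa^{-1/4}$ is optimal.
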